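\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}

\title{Purity of the excited scalar glueballs in a graviton soft wall model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graviton soft-wall (GSW) model describes scalar glueballs and scalar mesons with one energy scale. Small numerical overlaps between their low modes have been taken as evidence that heavy glueballs are almost pure. Here the two towers are coupled and the glueball content of the exact eigenstates is determined at large mode number $n$, without truncating the basis or expanding in the coupling. We allow any smooth mixing potential that grows at most like $e^{\gamma t^2}$ in the holographic variable, with $0\le\gamma<1$. The exponent is sharp, since for $\gamma>1$ the Hamiltonian is unbounded below. For almost every value of the metric parameter, all but $N^{(1+\gamma)/2+o(1)}$ of the first $N$ glueballs are asymptotically pure. The meson admixture is obtained in closed form, resonances included. For constant mixing it is typically of order $1/(n\ln n)$. We also prove that a generic localized derivative mixing, however weak, has the opposite effect and leaves no pure heavy glueball.
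\end{abstract}

\section{Introduction}

Models based on the gauge/gravity correspondence \cite{Mal,Wit} reduce the hadron spectrum at large $N_C$ to eigenvalue problems in one holographic coordinate. In the soft-wall version \cite{KKSS} a dilaton produces linear Regge trajectories. Rinaldi and Vento added a deformation of the metric and identified the glueballs with gravitons \cite{RV1}. In Ref.~\cite{RV3} they showed that this graviton soft-wall (GSW) model fits the lattice scalar glueballs and the $f_0$ mesons with a common scale. The model has since been extended to other hadrons and observables \cite{RV4,FRS}.

One of its main predictions is that scalar glueballs above 2 GeV are almost pure \cite{RV2,RV3}. The evidence is the small overlap between the light-front wave functions of a glueball and a meson of similar mass, computed numerically for glueball mode numbers up to four. However, a mixing angle depends on the ratio of a matrix element to a level splitting, and the splitting can be arbitrarily small. Moreover, each glueball couples to infinitely many mesons, and its overlap probabilities with them add up to one.

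Other holographic studies treat the mixing of the low-lying states, either in the Witten--Sakai--Sugimoto model \cite{HTT,DM} or numerically in the hard-wall model \cite{YM} and in V-QCD \cite{IRS}. For V-QCD the asymptotic slopes of the singlet towers are also known \cite{AIJK}. A recent lattice calculation concerns the lowest states \cite{Gui}. Glozman argued from chiral symmetry restoration that mixing should disappear high in the spectrum, without obtaining a rate \cite{Glo}. The closest mathematical work that we know concerns the semiclassical splitting for two coupled wells with crossing potentials \cite{AF}. To our knowledge, the glueball content of the exact eigenstates along a holographic tower has not been determined before.

In this investigation we determine it for the GSW model. The main results are the bound (\ref{bound}), the asymptotic formula (\ref{main})--(\ref{gn}) and the counting law (\ref{count}). They turn the purity prediction into a theorem for a whole class of interactions. We also show that the restrictions on this class are needed. The results are asymptotic in the mode number and use no numerical solution.

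Section 2 contains the required properties of the unmixed modes. Section 3 treats the coupled problem and its consequences, and Section 4 collects the conclusions.

\section{Scalar glueball and scalar meson modes in the graviton soft-wall model}

The GSW metric is $ds^2=(R^2/z^2)e^{\alpha kz^2}(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu)$. For both towers we use $t=\sqrt{\alpha k/2}\,z$ and $E=2M^2/(\alpha k)$, where $M$ is the mass. The mode equations of Refs.~\cite{RV3,RV4} are then the eigenvalue equations of $H_{g,m}=-d^2/dt^2+V_{g,m}$ on $L^2(0,\infty)$, with
\begin{align}
V_g&=\frac{8e^{2t^2}}{t^2}-15t^2+14-\frac{17}{4t^2}\equiv\frac{15}{4t^2}+U(t),\\
V_m&=\frac{3}{4t^2}+\omega^2t^2+c,\qquad \omega=\frac{\sqrt{4-6\alpha^2}}{\alpha},\qquad c=\frac{4-6\alpha}{\alpha}.
\end{align}
Here $V_m$ is the truncated potential used for the fits and overlaps of Ref.~\cite{RV3}. In Ref.~\cite{RV4} it is generated by a modified dilaton. We take $0<\alpha<2/3$, which includes the fitted range $0.55\pm0.04$.

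The normalized modes satisfy $H_g\phi_n=E_n\phi_n$ and $H_m\sigma_l=\mu_l\sigma_l$, with $n,l\ge0$. We write
\[
\Lambda=\Lambda_n=\sqrt{E_n},\qquad L=\sqrt{\ln\Lambda}.
\]
Throughout, $n$ is large, and $C$ denotes constants independent of $t$ and of the mode numbers. The symbol $\simeq$ means that the ratio of the two sides tends to one. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le C_\eta\Lambda^\eta Y$ for every $\eta>0$.

Two standard estimates will be used \cite{Olv,New}.

(i) For $\nu=1,2$ let $j_\nu(x)=\sqrt{\pi x/2}\,J_\nu(x)=\cos(x-\nu\pi/2-\pi/4)+O(1/(1+x))$. Let $\psi$ solve $-\psi''+[(\nu^2-\frac14)/t^2+\mathcal V]\psi=\kappa^2\psi$, with $\psi\simeq j_\nu(\kappa t)$ as $t\to0$. Iteration of the Volterra equation gives
\[
|\psi-j_\nu(\kappa t)|+|\psi'/\kappa-j_\nu'(\kappa t)|=O\Big(\kappa^{-1}\int_0^t|\mathcal V|\Big),
\]
as long as the right side is bounded.

(ii) On an interval where $p^2=E-V>0$, there are solutions $p^{-1/2}\exp(\pm i\int p)$ with relative error of order $\int|p^{-1/2}(p^{-1/2})''|$, provided this integral is small. Their derivatives obey the corresponding estimate. This is the WKB approximation with its error bound.

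\subsection{Glueballs}

The function $U=30+t^2+\frac{32}{3}t^4+\dots$ has nonnegative Taylor coefficients. At large $t$ one has $U\simeq8e^{2t^2}/t^2$ and $U'/U\simeq4t$. Define $T$ by $U(T)=\Lambda^2/L$, and let $t_*$ be the outer turning point. Then $T\simeq t_*\simeq L$. On $[1,T]$ we have $p=\sqrt{\Lambda^2-V_g}=\Lambda[1+O(1/L)]$, and the error integral in (ii) is $O(1/\Lambda)$. Matching (i) and (ii) at $t=1$ gives
\begin{equation}
\phi_n(t)=A\begin{cases}
j_2(\Lambda t)+O(1/\Lambda),& t\le1,\\[2pt]
\sqrt{\Lambda/p}\,\cos\big(\Lambda+\int_1^tp-\frac{5\pi}{4}\big)+O(1/\Lambda),&1\le t\le T,
\end{cases}
\label{wkb}
\end{equation}
with $A>0$.

To find $A$ we use a virial identity. Any solution of $H_g\phi=E\phi$ that decays at infinity obeys
\begin{equation}
\int_{t_0}^\infty(2U+tU')\phi^2=2E\int_{t_0}^\infty\phi^2+\Big[t\phi'^2+t(E-V_g)\phi^2-\phi\phi'\Big]_{t=t_0},
\label{virial}
\end{equation}
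as one checks by differentiating the bracket. For $\phi_n$ the bracket vanishes as $t_0\to0$. Since $tU'\ge L\Lambda^2$ for $t\ge T$, we get $\int_T^\infty\phi_n^2\le2/L$. The norm is therefore carried by the region of Eq.~(\ref{wkb}), and
\begin{equation}
A^2\simeq2/L.
\label{A}
\end{equation}

By Sturm comparison, $\phi_n$ has $\simeq\Lambda T/\pi$ nodes in $[1,T]$ and at most $\Lambda(1+t_*-T)/\pi+2=o(\Lambda L)$ nodes elsewhere. Hence
\begin{equation}
\Lambda_n\simeq\frac{\pi n}{\sqrt{\ln n}}.
\label{weyl}
\end{equation}
This is the asymptotic form of the nearly linear trajectory found numerically in Ref.~\cite{RV3}.

We also need the level spacing. Suppose that $(\Lambda_{n+1}-\Lambda_n)L\to0$ along a subsequence. Then Eqs.~(\ref{wkb}) and (\ref{A}) give $\phi_{n+1}-\phi_n=o(A)$ uniformly on $[0,T]$. This implies $\langle\phi_n|\phi_{n+1}\rangle\to1$, which contradicts orthogonality. Thus
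\begin{equation}
|E_j-E_n|\ge\frac{\Lambda}{CL}\qquad(j\ne n).
\label{gap}
\end{equation}

\subsection{Mesons}

The meson modes are
\[
\mu_l=4\omega(l+1)+c,\qquad
\sigma_l=\omega\sqrt{2(l+1)}\;t^{3/2}e^{-\omega t^2/2}\,{}_1F_1(-l,2,\omega t^2).
\]
Comparing with $j_1(x)\simeq\sqrt{\pi/8}\,x^{3/2}$ at the origin and using (i), we find for $t\le\mu_l^{1/6}$
\begin{equation}
\sigma_l=B_l\Big[j_1(\sqrt{\mu_l}\,t)+O\big((1+t)^3\mu_l^{-1/2}\big)\Big],\qquad
B_l^2=\frac{4\omega(\mu_l-c)}{\pi\mu_l^{3/2}}.
\label{sig}
\end{equation}
For larger $t$ we use $\sigma_l^2\le2\|\sigma_l\|\|\sigma_l'\|\le2\sqrt{\mu_l}\le2t^6/\sqrt{\mu_l}$. Therefore, for all $t$ and $l$,
\begin{equation}
|\sigma_l(t)|\le C(1+t)^3\mu_l^{-1/4}.
\label{sup}
\end{equation}

Let $x_l=E_n-\mu_l$. Let $m$ label a meson level closest to $E_n$, and put $\Delta=x_m$. Then $|\Delta|\le2\omega$, and $|x_l|\ge2\omega$ for $l\ne m$. Since the levels are equally spaced,
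\begin{equation}
\sum_{l\ne m}\frac{\mu_l^{-1/2}}{|x_l|}\le\frac{C\ln\Lambda}{\Lambda}.
\label{harm}
\end{equation}
The detuning of the glueball from the whole meson tower is measured by
\begin{equation}
D_n=\frac{4\omega}{\pi}|\sin\pi\delta_n|,\qquad\delta_n=\frac{E_n-c}{4\omega}.
\end{equation}
It satisfies $D_n^{-2}=\sum_{j\in\mathbb Z}(\Delta+4\omega j)^{-2}$, and in particular $D_n\le|\Delta|$.

\section{Glueball-Meson mixing}

A non-derivative term in the bulk action, bilinear in the two fields, gives the light-front Hamiltonian
\begin{equation}
H=H_0+H_1=\begin{pmatrix}H_g&0\\0&H_m\end{pmatrix}+\begin{pmatrix}0&w(t)\\w(t)&0\end{pmatrix},
\end{equation}
which acts on pairs $\Psi=(\phi,\sigma)$. The GSW model does not fix $w$. We assume only that it is real, of class $C^2$ on $[0,\infty)$, and obeys
\begin{equation}
|w|+|w'|+|w''|\le C(1+t)^Ce^{\gamma t^2},\qquad0\le\gamma<1.
\label{hyp}
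\end{equation}
It need not be small. Exact asymptotics will be given when, in addition,
\begin{equation}
w(t)=\varepsilon\,t^be^{\gamma t^2}\quad\text{for large }t,\qquad\varepsilon\ne0,\quad b\in\mathbb R.
\label{fam}
\end{equation}
For constant $w$ the matrix elements are proportional to the overlaps of Refs.~\cite{RV2,RV3}.

The glueball probability of a state is $\|\phi\|^2/\|\Psi\|^2$. We define the purity $Z_n$ as the largest glueball probability among the eigenstates of $H$ with $|E-E_n|\le\omega$. We shall prove that such eigenstates exist for large $n$ and that, under Eq.~(\ref{hyp}), for every $\eta>0$,
\begin{equation}
1-Z_n\le C_\eta\,\frac{n^{\gamma-1+\eta}}{D_n^2}.
\label{bound}
\end{equation}
For the profiles (\ref{fam}) we shall prove, with no condition on the detuning, that
\begin{equation}
\boxed{\;1-Z_n\simeq\frac12\left(1-\frac{D_n}{\sqrt{D_n^2+4g_n^2}}\right)\;}
\label{main}
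\end{equation}
where $g_n=|\langle\sigma_m|w|\phi_n\rangle|$ obeys
\begin{equation}
g_n^2\simeq\frac{\varepsilon^2\omega I_\gamma^2}{\pi^{2-\gamma}\,2^{2+b+3\gamma/2}}\;n^{\gamma-1}(\ln n)^{b+\gamma-1},
\qquad I_\gamma=\Gamma\Big(\frac\gamma2\Big)\sin\frac{\pi\gamma}{4},\quad I_0=\frac\pi2.
\label{gn}
\end{equation}
These statements hold for every $\alpha\in(0,2/3)$.

\subsection{Stability}

Under Eq.~(\ref{hyp}) one has $w^2\le\eta V_g+C_\eta$ for every $\eta>0$. Since $2|\langle\phi|w|\sigma\rangle|\le\|w\phi\|^2+\|\sigma\|^2$, the form of $H_1$ has relative bound zero with respect to $H_0$. Hence $H$ is self-adjoint and bounded below, with the same form domain as $H_0$ \cite{RS}. Its spectrum is therefore discrete.

Suppose instead that $\liminf_{t\to\infty}|w|/\sqrt{V_gV_m}>1$. Take a fixed smooth bump $h$, translated to large $t$, and the trial state $\Psi=(-\mathrm{sgn}(w)\sqrt{V_m/V_g}\,h,\;h)$. Its norm and kinetic energy stay bounded, while its potential energy is
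\[
2\int V_mh^2\Big(1-\frac{|w|}{\sqrt{V_gV_m}}\Big)\to-\infty.
\]
Because $\sqrt{V_gV_m}\simeq\sqrt8\,\omega e^{t^2}$, every profile (\ref{fam}) with $\gamma>1$ makes $H$ unbounded below.

\subsection{Matrix elements}

Let $G_l=\langle\sigma_l|w|\phi_n\rangle$ and $\rho=\Lambda^{(\gamma-1)/2}$. We first show that the region $e^{2t^2}\gg\Lambda$ contributes little, although $w$ may be large there.

Fix a smooth nonincreasing function $\zeta$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, and put $\zeta_Y(t)=\zeta(2t^2-\ln Y)$. For $\Lambda\le Y\le\Lambda^2$ write
\[
w(1-\zeta_Y)=\sum_{i\ge0}w_i,\qquad w_i=w\,(\zeta_{Y_{i+1}}-\zeta_{Y_i}),\qquad Y_i=e^iY.
\]
On the support of $w_i$ we have $Y_i\le e^{2t^2}\le e^2Y_i$. Let $\ell_i$ stand for any factor $C(\ln Y_i)^C$. The function $f_i=w_i/(V_g-V_m)$ and its first two derivatives are bounded by $\ell_iY_i^{\gamma/2-1}$. With $X=E_n-H_m$, the glueball equation gives the exact identity
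\begin{equation}
w_i\phi_n=X(f_i\phi_n)-r_i,\qquad r_i=f_i''\phi_n+2f_i'\phi_n'.
\label{id}
\end{equation}
Since $\|\phi_n'\|\le\Lambda\le Y_i$,
\[
\|f_i\phi_n\|\le\ell_iY_i^{\gamma/2-1},\qquad
\|r_i\|\le\ell_i\Lambda Y_i^{\gamma/2-1},\qquad
\|Xf_i\phi_n\|\le\ell_iY_i^{\gamma/2}.
\]
By Eq.~(\ref{sup}), a function $h$ supported where $e^{2t^2}\le e^2Y_i$ satisfies $|\langle\sigma_l|h\rangle|\le\ell_i\mu_l^{-1/4}\|h\|$. Projecting Eq.~(\ref{id}) on $\sigma_l$ and summing over $i$, we obtain
\begin{equation}
\langle\sigma_l|w(1-\zeta_Y)|\phi_n\rangle\lesssim(|x_l|+\Lambda)\,Y^{\gamma/2-1}\mu_l^{-1/4}.
\label{far}
\end{equation}
The same pointwise bound gives $\langle\sigma_l|w\zeta_\Lambda|\phi_n\rangle\lesssim\Lambda^{\gamma/2}\mu_l^{-1/4}$.

Take $Y=\Lambda$ and consider the seminorm defined by $\|h\|_*^2=\sum_{l\ne m}|\langle\sigma_l|h\rangle|^2/|x_l|$. Equation~(\ref{harm}) gives $\|w\zeta_\Lambda\phi_n\|_*\lesssim\rho$ and $\|r_i\|_*\le\ell_i\Lambda^{1/2}Y_i^{\gamma/2-1}$. The Cauchy--Schwarz inequality gives
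\[
\|Xf_i\phi_n\|_*^2\le\|f_i\phi_n\|\,\|Xf_i\phi_n\|\le\ell_iY_i^{\gamma-1}.
\]
These seminorms are summable in $i$ because $\gamma<1$. Together with Eq.~(\ref{far}) for $l=m$, this proves
\begin{equation}
g_n\lesssim\rho,\qquad\sum_{l\ne m}\frac{G_l^2}{|x_l|}\lesssim\rho^2.
\label{sum}
\end{equation}

We now evaluate $G_l$ for $|x_l|\le\Lambda$. Take $Y=\Lambda^{11/10}$, so that Eq.~(\ref{far}) is $\tilde O(\rho\Lambda^{-1/20})$. Define
\[
\Theta(t)=\frac1{2\Lambda}\int_0^tU,\qquad q=\sqrt{\mu_l}-\Lambda.
\]
On the support of $\zeta_Y$ one has $U\le CY$, so we may use $p=\Lambda-V_g/2\Lambda+O(V_g^2/\Lambda^3)$ in Eq.~(\ref{wkb}). Up to errors $O(\Lambda^{-4/5}+(1+\Lambda t)^{-1})$, Eqs.~(\ref{wkb}) and (\ref{sig}) become
\[
\phi_n/A=\cos(\Lambda t-\Theta-5\pi/4),\qquad\sigma_l/B_l=\cos((\Lambda+q)t-3\pi/4).
\]
The product of the cosines is $-\frac12\sin(qt+\Theta)+\frac12\cos((2\Lambda+q)t-\Theta)$. The phase of the last term has derivative at least $\Lambda$. After one integration by parts, its integral against $w\zeta_Y$ is $\tilde O(Y^{\gamma/2}/\Lambda)$. The error terms contribute $\tilde O(Y^{\gamma/2}\Lambda^{-4/5})$. Hence, uniformly for $|x_l|\le\Lambda$,
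\begin{equation}
G_l=-\frac{AB_l}{2}\int_0^\infty w\,\zeta_Y\sin(qt+\Theta)\,dt+O(\rho\Lambda^{-1/25}),
\qquad\frac{A^2B_l^2}{4}\simeq\frac{2\omega}{\pi\Lambda L}.
\label{eik}
\end{equation}
A sine appears because the operator dimensions, 4 and 3, differ by one. Degenerate modes therefore leave the boundary a quarter of a period out of phase.

Consider now the profiles (\ref{fam}) and $|x_l|\le\Lambda^{1/10}$. Then $q=O(\Lambda^{-9/10})$, and $qt$ can be dropped within the error of Eq.~(\ref{eik}). With $s=\Theta(t)$ the integral becomes $\int F(\Lambda s)\,\zeta_Y\sin s\;ds/s$. Here $F(v)$ is $w\Theta/\Theta'$ expressed in terms of $v=\frac12\int_0^tU\simeq e^{2t^2}/t^3$. The function $F$ does not depend on $n$, and as $v\to\infty$
\begin{equation}
F(v)\simeq\frac\varepsilon4\,v^{\gamma/2}\Big(\frac{\ln v}{2}\Big)^{(b-1)/2+3\gamma/4},\qquad\frac{d\ln|F|}{d\ln v}\to\frac\gamma2.
\label{F}
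\end{equation}
Thus $F(\Lambda s)/F(\Lambda)\to s^{\gamma/2}$.

To pass to the limit, fix large constants $v_0$ and $s_0$. The range $s<v_0/\Lambda$ contributes $O(1/\Lambda)$. For $v_0/\Lambda\le s\le s_0$ the ratio $F(\Lambda s)/F(\Lambda)$ is bounded by a constant times $s^{-1/2}$, so dominated convergence applies. For $s>s_0$ the function $|F(\Lambda s)|\zeta_Y/s$ is nonincreasing, so the oscillatory tail is at most $2|F(\Lambda s_0)|/s_0\simeq2|F(\Lambda)|s_0^{\gamma/2-1}$. Letting $n\to\infty$ and then $s_0\to\infty$, the integral is
\[
\simeq F(\Lambda)\int_0^\infty s^{\gamma/2-1}\sin s\,ds=F(\Lambda)I_\gamma.
\]
We conclude that
\begin{equation}
G_l^2\simeq g_n^2\simeq\frac{2\omega}{\pi\Lambda L}F(\Lambda)^2I_\gamma^2\qquad\text{uniformly for }|x_l|\le\Lambda^{1/10}.
\label{flat}
\end{equation}
Inserting Eqs.~(\ref{F}) and (\ref{weyl}) gives Eq.~(\ref{gn}).

\subsection{Exact eigenstates}

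We use Feshbach's projection method \cite{Fes}, with $e_1=(\phi_n,0)$ and $e_2=(0,\pm\sigma_m)$. The sign is chosen so that $\langle e_1|H_1|e_2\rangle=g\equiv g_n$. Let $Q$ project on their orthogonal complement. On the range of $Q$ define
\[
J=|E_n-H_0|^{-1/2},\qquad S(E)=(E-H_0)J^2,\qquad K=JQH_1QJ,\qquad u_i=JQH_1e_i\quad(i=1,2),
\]
where $H_1$ is understood as a form. One has $\|J\|\le(2\omega)^{-1/2}$, and $\|S(E)^{-1}\|\le2$ for $|E-E_n|\le\omega$. Equation~(\ref{sum}) states that $\|u_1\|\lesssim\rho$.

To bound $u_2$ and $K$, note that Eq.~(\ref{gap}) gives $|E_n-E_j|^{-1}\lesssim\Lambda/(E_j+\Lambda^2)$ for $j\ne n$. Also $(H_g+\Lambda^2)^{-1}\le(V_g+\Lambda^2)^{-1}$, because $H_g\ge V_g$. Therefore
\begin{equation}
\sum_{j\ne n}\frac{\langle\phi_j|w|\sigma_l\rangle^2}{|E_n-E_j|}
\lesssim\Lambda\int_0^\infty\frac{w^2\sigma_l^2}{V_g+\Lambda^2}\,dt
\lesssim\Lambda^{2\gamma-1}\mu_l^{-1/2}.
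\label{hs}
\end{equation}
In the last step we used Eq.~(\ref{sup}) and split the integral at $t_*$. The case $l=m$ gives $\|u_2\|\lesssim\rho^2$. Dividing Eq.~(\ref{hs}) by $|x_l|$ and summing with Eq.~(\ref{harm}) bounds the Hilbert--Schmidt norm of $K$, so that $\|K\|\lesssim\rho^2$. Thus $K\to0$, whatever the strength of $w$, and $S-K$ is invertible.

Write $\Psi=a_1e_1+a_2e_2+\Xi$ with $\Xi=Q\Psi$. For $|E-E_n|\le\omega$, the equation $H\Psi=E\Psi$ is equivalent to
\begin{equation}
\Xi=J(S-K)^{-1}(a_1u_1+a_2u_2),\qquad
\left[\begin{pmatrix}E_n&g\\g&\mu_m\end{pmatrix}+\Sigma(E)\right]\binom{a_1}{a_2}=E\binom{a_1}{a_2}.
\label{red}
\end{equation}
Here $\Sigma_{ij}=\langle u_i|(S-K)^{-1}|u_j\rangle=\tilde O(\rho^2)$ is real, symmetric and continuous in $E$.

Without $\Sigma$, the matrix has eigenvalues $\lambda_1=\mu_m+\Omega$ and $\lambda_2=E_n-\Omega$. Here $|\Omega|=\frac12(|\Delta|+\sqrt{\Delta^2+4g^2})$, and $\Omega$ has the sign of $\Delta$, taken positive if $\Delta=0$. In particular $|\lambda_1-E_n|\le g$. Including $\Sigma$ moves each eigenvalue by $\tilde O(\rho^2)$, continuously in $E$. By the intermediate value theorem, $H$ has an eigenvalue $E=\lambda_1+\tilde O(\rho^2)$. Conversely, each eigenvalue of $H$ in the window is within $\tilde O(\rho^2)$ of $\lambda_1$ or $\lambda_2$.

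For an eigenvalue near $\lambda_1$, the second row of the matrix equation gives
\begin{equation}
\big[\Omega+\tilde O(\rho^2)\big]a_2=\big[g+\tilde O(\rho^2)\big]a_1.
\label{row}
\end{equation}
If $D_n\ge\rho$, we may set $a_1=1$, and then $a_2\lesssim\rho/D_n$ and $\|\Xi\|\lesssim\rho$. This proves Eq.~(\ref{bound}), which is trivial for $D_n<\rho$.

For the profiles (\ref{fam}), $g/\rho$ behaves as a power of $L$, so every $\tilde O(\rho^2)$ term is $o(g)$. With $a_1=1$, Eqs.~(\ref{row}) and (\ref{red}) give, for any detuning,
\[
|a_2|\simeq\tau(|\Delta|),\qquad\tau(d)\equiv\frac{2g}{d+\sqrt{d^2+4g^2}},\qquad
\Xi=\Big(0,\;\sum_{l\ne m}\frac{G_l\,\sigma_l}{E-\mu_l}\Big)+o(g).
\]
By Eq.~(\ref{sum}), the terms with $|x_l|>\Lambda^{1/10}$ contribute $\tilde O(\rho^2\Lambda^{-1/10})=o(g^2)$ to $\|\Xi\|^2$. The other terms are given by Eq.~(\ref{flat}). The glueball probability $Z$ of this state therefore satisfies
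\begin{equation}
\frac{1-Z}{Z}\simeq\tau(|\Delta|)^2+g^2\sum_{j\ne0}\frac1{(\Delta+4\omega j)^2}\simeq\tau(D_n)^2.
\label{odds}
\end{equation}
To check the last step, consider two cases. If $|\Delta|\ge\sqrt g$, both expressions are $\simeq g^2/D_n^2$. If $|\Delta|<\sqrt g$, the term with the sum is $O(g^2)$, which is negligible compared with $\tau(|\Delta|)^2\ge g/2$, and $\tau(D_n)\simeq\tau(|\Delta|)$.

The quantity $\tau(D_n)^2/[1+\tau(D_n)^2]$ equals the right side of Eq.~(\ref{main}) and is at most $1/2$. An eigenstate near $\lambda_2$ has $|a_1/a_2|\simeq\tau(|\Delta|)\le1$, by the first row of the matrix equation. Its meson probability is therefore at least $1/2-o(1)$, and it does not change the asymptotics of $1-Z_n$. This proves Eq.~(\ref{main}).

\subsection{Phenomenological analysis}

We first count the pure glueballs. The eigenvalues $E_n$ do not depend on $\alpha$, whereas $1/\omega$ has a positive derivative. On a compact interval of $\alpha$, therefore, $d\delta_n/d\alpha$ lies between two positive multiples of $E_n$. The subset where $D_n\le d$ then has measure at most $Cd$.

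Call $n$ resonant if $D_n\le n^{(\gamma-1)/2+\eta}$. The sum of $n^{-(1+\gamma)/2-2\eta}$ over the resonant $n$ has a finite integral in $\alpha$, so it is finite for almost every $\alpha$. The number of resonant $n\le N$ is then $O(N^{(1+\gamma)/2+2\eta})$. For all other $n$, Eq.~(\ref{bound}) gives $1-Z_n\le C_\eta n^{-\eta}$. It suffices to use rational $\gamma$ and $\eta$. Hence, for almost every $\alpha$, every $w$ obeying Eq.~(\ref{hyp}), every $Z_*<1$ and every $\eta>0$,
\begin{equation}
\boxed{\;\#\{n\le N:\ Z_n<Z_*\}=O\big(N^{(1+\gamma)/2+\eta}\big).\;}
\label{count}
\end{equation}
The fraction of glueballs that fail any given standard of purity tends to zero.

The distribution of the admixture also follows. Weyl's theorem states that, if the gaps of a real sequence $E_n$ are bounded below by a positive constant, then $E_nx$ is uniformly distributed modulo one for almost every $x$ \cite{KN}. By Eq.~(\ref{gap}), $\delta_n$ is thus uniformly distributed modulo one for almost every $\alpha$. When $D_n\gg g_n$, Eq.~(\ref{main}) reduces to $g_n^2/D_n^2$. For the profiles (\ref{fam}), the fraction of modes with $1-Z_n>y\,(\pi g_n/4\omega)^2$ therefore tends to $(2/\pi)\arcsin(y^{-1/2})$, for each $y\ge1$. For constant mixing $w=\varepsilon$ the results read
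\begin{equation}
|\langle\sigma_m|\phi_n\rangle|^2\simeq\frac{\omega}{16\,n\ln n},\qquad
1-Z_n\simeq\frac{\pi^2\varepsilon^2}{256\,\omega\,n\ln n\;\sin^2\pi\delta_n}\quad(D_n\gg g_n).
\label{const}
\end{equation}

Exceptional modes cannot be excluded for all $\alpha$. The set of $\alpha$ for which $D_n<n^{-2}$ for some $n\ge N$ is open and dense, because $\delta_n$ crosses an integer in any given interval once $n$ is large. By Baire's theorem the intersection of these sets is dense. There Eq.~(\ref{main}) gives $Z_n\to1/2$ along a subsequence, however small $\varepsilon$ is.

Level crossings also occur at low mass. With the eigenvalues $E_0,\dots,E_3=53.88$, $82.17$, $117.02$, $157.95$ of Ref.~\cite{RV3}, the band $0.51\le\alpha\le0.59$ corresponds to the ranges $4.2$--$5.7$, $6.6$--$8.7$, $9.4$--$12.4$ and $12.7$--$16.8$ of $\delta_0,\dots,\delta_3$. Each range contains an integer. The present fit therefore cannot exclude a resonance for any of these four states.

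Finally, Refs.~\cite{RV2,RV3} attribute the small overlaps to the difference between the mode numbers. At large $n$ the mechanism is different. Put $w=1$ in Eq.~(\ref{eik}), and define $t_1$ by $\Theta(t_1)=1$, so that $t_1\simeq L/\sqrt2$. Let $y_l=(\sqrt{\mu_l}-\Lambda)t_1$ be bounded. Dropping $\Theta$ for $t<t_1$ costs at most $\int_0^{t_1}\Theta=O(1/t_1)$. For $t>t_1$ the phase derivative is increasing and exceeds $t_1$, so this region also contributes $O(1/t_1)$. The integral is thus $t_1(1-\cos y_l)/y_l+O(1/t_1)$. Consecutive values of $y_l$ differ by $\simeq2\omega t_1/\Lambda$, and hence
\begin{equation}
\sum_{y_-\le y_l\le y_+}|\langle\sigma_l|\phi_n\rangle|^2\;\longrightarrow\;\frac1{\sqrt2\,\pi}\int_{y_-}^{y_+}\Big(\frac{1-\cos y}{y}\Big)^2dy.
\end{equation}
Over the whole line the right side equals $1/\sqrt2$. About $71\%$ of the total overlap is therefore carried by mesons almost degenerate with the glueball, although their mode numbers are of order $n^2/\ln n$. Each overlap is small because this weight is shared among a number of mesons of order $\Lambda/L$. In addition, the quarter-period shift puts a zero of the limiting distribution at exact degeneracy.

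\subsection{Derivative mixing}

The mixing terms of Refs.~\cite{YM,IRS} contain first derivatives in the holographic coordinate. In the GSW model such terms can reverse the conclusion. Consider
\begin{equation}
\widetilde H=H_0-\mathcal J\Big(2\chi\frac{d}{dt}+\chi'\Big),\qquad\mathcal J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $\chi$ is real, smooth and supported in $[t_a,t_b]$, with $0<t_a<1<t_b$. Let $\theta=\int\chi$, and assume that $\sin2\theta\ne0$. Take any real eigenstate with a large eigenvalue, which we now call $\Lambda^2$.

For $t\le t_a$ the channels decouple. By (i), the state can be scaled so that near $t_a$
\[
\Psi=(N_g\sin\xi,\;N_m\cos\xi)+O(1/\Lambda),\qquad\xi=\Lambda t-3\pi/4,\qquad N_g^2+N_m^2=1,
\]
with the corresponding formula for $\Psi'/\Lambda$. The substitution $\Psi=\exp(-\mathcal J\int_0^t\chi)\,\widetilde\Psi$ removes the first derivative and leaves a bounded matrix potential on $[t_a,t_b]$. Thus $\widetilde\Psi$ propagates freely across this interval, up to $O(1/\Lambda)$. At $t_b$ the meson component of $\Psi$ is $N_m\cos\theta\cos\xi-N_g\sin\theta\sin\xi+O(1/\Lambda)$. Its squared amplitude is at least $\min(\sin^2\theta,\cos^2\theta)-o(1)$.

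Beyond $t_b$ the channels decouple again. Estimate (ii) on $[t_b,\Lambda/2\omega]$ gives $\|\sigma\|^2\ge\Lambda/C$. For the glueball component it gives $\int_0^T\phi^2\le CL$. Equation~(\ref{virial}) with $t_0=t_b$, whose boundary term is $O(\Lambda^2)$, then gives $\int_T^\infty\phi^2\le C$. Every heavy eigenstate of $\widetilde H$ therefore satisfies
\begin{equation}
\frac{\|\phi\|^2}{\|\Psi\|^2}\le C\,\frac{\sqrt{\ln\Lambda}}{\Lambda}\to0,
\label{der}
\end{equation}
where $C$ depends on $\chi$. The unmixed modes and their overlaps are the same as before, so overlaps alone cannot decide whether pure glueballs exist.

\section{Conclusion}

We have determined the glueball content of the exact eigenstates of the coupled GSW model at large mode number. For any mixing potential obeying Eq.~(\ref{hyp}), of any strength, and for almost every $\alpha$, almost all excited scalar glueballs become pure. This establishes the high-mass form of the prediction of Refs.~\cite{RV2,RV3}. Equations~(\ref{main}) and (\ref{gn}) give the rate and its coefficient, and Eq.~(\ref{count}) bounds the number of exceptions. The hypotheses are needed: faster growth of the mixing destabilizes the model, resonances produce equally mixed states, and a derivative coupling can dissolve the glueballs in the meson tower.

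Some questions remain open. We have not treated the marginal growth $\gamma=1$. The corrections to Eq.~(\ref{gn}) may decrease only logarithmically, so that formula should not be read as a numerical prediction for the states between 2 and 3 GeV. Decay widths are neglected, as in the original model. Finally, the GSW action does not yet specify the mixing operator. Comparison of Eqs.~(\ref{count}) and (\ref{der}) shows that its derivative part must be known before the model can be used to guide searches for heavy glueballs.

\begin{thebibliography}{99}
\bibitem{Mal} J.~M.~Maldacena, Adv. Theor. Math. Phys. \textbf{2} (1998) 231.
\bibitem{Wit} E.~Witten, Adv. Theor. Math. Phys. \textbf{2} (1998) 505.
\bibitem{KKSS} A.~Karch, E.~Katz, D.~T.~Son and M.~A.~Stephanov, Phys. Rev. D \textbf{74} (2006) 015005.
\bibitem{RV1} M.~Rinaldi and V.~Vento, \emph{Scalar and tensor glueballs as gravitons}, arXiv:1710.09225.
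\bibitem{RV3} M.~Rinaldi and V.~Vento, \emph{Scalar spectrum in a graviton soft wall model}, J. Phys. G \textbf{47} (2020) 125003, arXiv:2002.11720.
\bibitem{RV4} M.~Rinaldi and V.~Vento, \emph{Meson and glueball spectroscopy within the graviton soft wall model}, arXiv:2101.02616.
\bibitem{FRS} F.~Fornetti, M.~Rinaldi and S.~Scopetta, arXiv:2610.26377.
\bibitem{RV2} M.~Rinaldi and V.~Vento, \emph{Pure glueball states in a Light-Front holographic approach}, J. Phys. G \textbf{47} (2020) 055104, arXiv:1803.05738.
\bibitem{HTT} K.~Hashimoto, C.-I~Tan and S.~Terashima, \emph{Glueball decay in holographic QCD}, arXiv:0709.2208.
\bibitem{DM} S.~K.~Domokos and N.~Mann, \emph{Glueball-meson mixing in holographic QCD}, arXiv:2202.12963.
\bibitem{YM} T.~Yamaguchi and S.~Matsuzaki, \emph{Light quarkonium-glueball mixing from a holographic QCD}, arXiv:1503.05727.
\bibitem{IRS} I.~Iatrakis, A.~Ramamurti and E.~Shuryak, \emph{Collective string interactions in AdS/QCD and high-multiplicity pA collisions}, arXiv:1503.04759.
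\bibitem{AIJK} D.~Are\'an, I.~Iatrakis, M.~J\"arvinen and E.~Kiritsis, \emph{The discontinuities of conformal transitions and mass spectra of V-QCD}, arXiv:1309.2286.
\bibitem{Gui} L.-C.~Gui, W.~Sun, Y.~Chen, M.~Gong, G.~Li and Z.~Liu, \emph{Scalar glueball-$s\bar s$ mixing in one flavor lattice QCD}, arXiv:2607.17294.
\bibitem{Glo} L.~Ya.~Glozman, \emph{Why the high lying glueball does not mix with the neighbouring $f_0$}, arXiv:hep-ph/0301012; see also arXiv:hep-ph/0701081, Sec.~14.
\bibitem{AF} M.~Assal and S.~Fujii\'e, \emph{Eigenvalue splitting for a system of Schr\"odinger operators with an energy-level crossing}, arXiv:1910.01195.
\bibitem{Olv} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chaps.~6 and 12.
\bibitem{New} R.~G.~Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Chap.~12.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975), Theorem~X.17.
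\bibitem{Fes} H.~Feshbach, Ann. Phys. \textbf{19} (1962) 287.
\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences} (Wiley, 1974), Chap.~1, Sec.~4.
\end{thebibliography}

\end{document}
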